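\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathrm{div}}

\title{Sharp interior decay with respect to the boundary frequency for elliptic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider an elliptic equation in divergence form on a bounded Lipschitz domain of $\R^N$. Its symmetric coefficient matrix is only measurable, and lies between $K^{-1}A_0$ and $KA_0$ for some Lipschitz tensor $A_0$. We show that the fraction of the energy of a solution located at distance greater than $d$ from the boundary is at most $(1+cd\Phi)^{-1/K}$, where $\Phi$ is the frequency of the Dirichlet datum. The exponent $1/K$ is optimal in every dimension. For $C^{1,1}$ domains and for convex domains it improves to $2K/(K^2+1)$.

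The case $K=1$ contains the energy decay theorem of Di Cristo and Rondi. Their rate fails for every $K>1$, which answers their question on discontinuous conductivities.
\end{abstract}

\section{Introduction}

In electrical impedance tomography, a voltage pattern applied to the surface of a body can reveal a buried inclusion only if the resulting potential carries enough energy to the depth of the inclusion. Let the body occupy a bounded domain $\Omega\subset\R^N$, $N\geq2$, and let its conductivity be a symmetric, uniformly elliptic tensor $A$. The potential generated by the voltage $f$ solves
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
\dv(A\nabla u)=0&\text{in }\Omega\\
u=f&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
and the energy that reaches depth $d$ is
$$D(d)=\int_{\Omega^d}\langle A\nabla u,\nabla u\rangle,\qquad \Omega^d=\{x\in\Omega:\ \mathrm{dist}(x,\partial\Omega)>d\}.$$

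When $f$ oscillates rapidly, $D(d)$ is a small part of $D(0)$. This is the mechanism behind the exponential instability of the Calder\'on problem found in \cite{Man}. For Steklov eigenfunctions, the decay with respect to the eigenvalue is superpolynomial in the smooth case, \cite{HL}, and exponential in the analytic case, \cite{PST,GaT}. For the Laplacian on curvilinear polygons, polynomial upper and lower bounds have recently been obtained in \cite{GMW,GW}.

General boundary data were treated by Di Cristo and Rondi in \cite{DCR}, in terms of the frequency
$$\Phi=|f|^2_{H^{1/2}(\partial\Omega)}\big/\|f\|^2_{L^2(\partial\Omega)}.$$
For $\Omega$ of class $C^{1,1}$ and $A$ Lipschitz continuous, \cite[Theorem~4.1]{DCR} gives
\begin{equation}\label{old}
D(d)\leq C\frac{D(0)}{d\Phi}.
\end{equation}
The proof uses a frequency function and requires one derivative of $A$. Conductivities of composite media, however, are discontinuous. Motivated by the examples of \cite{BLS} on the penetration function, the authors of \cite{DCR} ask whether an estimate such as \eqref{old} holds in that case too.

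We determine what replaces \eqref{old} when $A$ has no regularity at all. We assume that, for some $K\geq1$ and some Lipschitz conductivity tensor $A_0$,
\begin{equation}\label{K}
K^{-1}A_0\leq A\leq KA_0\quad\text{almost everywhere in }\Omega.
\end{equation}
This is no restriction on $A$. If its eigenvalues lie in $[\lambda_{\min},\lambda_{\max}]$, we may take for $A_0$ a multiple of the identity, with $K=\sqrt{\lambda_{\max}/\lambda_{\min}}$. If $A$ is Lipschitz, we may take $K=1$.

Our main result, Theorem~\ref{main1}, states that on any bounded Lipschitz domain
\begin{equation}\label{new1}
D(d)\leq\frac{D(0)}{(1+cd\Phi)^{1/K}}\quad\text{for any }d>0.
\end{equation}
The dimension and the geometry of $\Omega$ enter only through the constant $c$. If $\Omega$ also satisfies a uniform exterior ball condition, as $C^{1,1}$ domains and convex domains do, then Theorem~\ref{main2} gives
\begin{equation}\label{new2}
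D(d)\leq\frac{D(0)}{(1+cd\Phi)^{2K/(K^2+1)}}\quad\text{for any }d>0.
\end{equation}

Optimality is the subject of Theorem~\ref{opt}. For any $N\geq2$ and any $K>1$, the exponent in \eqref{new1} cannot be increased. On smooth domains, the best possible exponent $\alpha_N(K)$ satisfies
\begin{equation}\label{twosided}
\frac{2K}{K^2+1}=1-\frac{(K-1)^2}{K^2+1}\leq\alpha_N(K)\leq\min\left\{\frac2K,\ 1-c_0\frac{(K-1)^2}{K^2+1}\right\}
\end{equation}
for an absolute constant $c_0>0$. Thus \eqref{old} fails for measurable tensors, even in a disc and for arbitrarily small contrast. Moreover, the exponent in \eqref{new2} is exact up to $O(K^{-3})$ as $K\to\infty$, and its distance from $1$ has the right order as $K\to1$. We do not determine the exact value of $\alpha_N(K)$. Our examples are anisotropic, and we make no claim of optimality among scalar conductivities.

Let us compare these exponents with those given by known tools. The problem reduces to estimating the energy, in a thin boundary layer, of a solution vanishing on $\partial\Omega$. For $K=1$ this belongs to the $L^2$ theory of the Dirichlet problem in Lipschitz domains, \cite{JK,Sav}. For $K>1$, the estimates of Davies, \cite{Dav}, lead to the exponent $2/(c_\Omega K)$, where $c_\Omega^2$ is the constant in the Hardy inequality on $\Omega$. This equals $1/K$ for convex domains, but it can be arbitrarily small for Lipschitz ones.

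Alternatively, an $L^p$ gradient bound of Meyers type, \cite{Mey}, gives the exponent $1-2/p$. For smooth domains and $N\geq3$, the best range of $p$ known to us, \cite{IS,Per}, yields exponents below $5/(13K-8)$. Even the conjectured range $p<2K/(K-1)$ would yield only exponents below $1/K$, hence neither \eqref{new1} nor \eqref{new2}.

More is known in simply connected planar domains, where the energy in a layer is related to the area of its image under a quasiconformal map. There $1/K$ is the exponent in Astala's area distortion theorem, \cite{Ast}, and $2K/(K^2+1)$ corresponds to the case $t=2$ of the integral means bound of Prause and Smirnov, \cite{PS}. Those results rest on holomorphic motions. We show by real variable arguments that, for boundary layers, both exponents hold in every dimension, with no loss at the endpoint.

The proof of \eqref{new1} depends on a comparison principle that may be useful elsewhere. Given two sets $E,F\subset\Omega$, let $\rho_A(E,F)$ be the cosine of the angle, in the energy inner product of $H^1_0(\Omega)$, between the solutions outside $E$ and the solutions outside $F$. This number governs the convergence of the Schwarz alternating method, \cite{Lio}. In Theorem~\ref{comparison} we prove that \eqref{K} implies
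$$\rho_A(E,F)\leq\sqrt{2K^2-1}\;\rho_{A_0}(E,F)^{1/K}$$
for any bounded domain and any measurable $E$ and $F$. We use alternating projections to build two positive supersolutions whose quotient is large on $E$ and small on $F$. A pair of supersolutions generates a Hardy weight, by the construction of Devyver, Fraas and Pinchover, \cite{DFP}. We then use this weight in an estimate of the type of Agmon, \cite{Agm}, and Davies, \cite{Dav}. The proof of \eqref{new2} is different: we complete a square in the distortion inequality of \cite{IS} between the gradient and the flux.

The paper is organised as follows. Section~\ref{prel} collects notation and elementary facts. The comparison principle is proved in Section~\ref{angle}. The decay estimates are stated and proved in Section~\ref{decay}, and the examples are given in Section~\ref{examples}.

\section{Preliminaries}\label{prel}

All functions are real valued, and relations between Sobolev functions are understood almost everywhere. We write $B_s(x)$ for the open ball with centre $x$ and radius $s$, and $I_N$ for the identity matrix. Constants may depend on $N$ without further mention.

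\subsection{Lipschitz domains and boundary layers}

For a bounded domain $\Omega$, let $\varphi$ be the signed distance from $\partial\Omega$, positive in $\Omega$. For $d\geq0$ we set
$$\Omega^d=\{\varphi>d\}\quad\text{and}\quad U^d=\{0<\varphi<d\}.$$
We say that $\Omega$ is \emph{Lipschitz with constants $r$ and $L$} if, for any $x\in\partial\Omega$, it coincides in $B_r(x)$, up to a rigid motion, with the subgraph of an $L$-Lipschitz function on $\R^{N-1}$. In this subsection $\Omega\subset B_R(0)$ is such a domain, and $\kappa=(1+L^2)^{-1/2}$.

\begin{lem}\label{field}
There is a vector field $X$ on $\R^N$, with $|X|\leq1$ and with Lipschitz constant depending on $r$ and $R$ only, such that
$$\varphi(x+sX(x))\leq\varphi(x)-\kappa s\quad\text{whenever }|\varphi(x)|<r/8\text{ and }0\leq s\leq r/8.$$
\end{lem}

\begin{proof}
Cover $\partial\Omega$ by balls $B_{r/8}(x_i)$, $x_i\in\partial\Omega$, whose number is bounded in terms of $r$ and $R$. Let $\Omega_i$ be the subgraph associated with $x_i$, let $e^i$ be its upward unit vector, and let $\varphi_i$ be its signed distance function. For $t>0$, the $\kappa t$-neighbourhood of $\Omega_i-te^i$ is contained in $\Omega_i$. Hence
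\begin{equation}\label{push}
\varphi_i(y+te^i)\leq\varphi_i(y)-\kappa t\quad\text{for any }y\in\R^N.
\end{equation}
Moreover, $\varphi_i(y)=\varphi(y)$ if $y\in B_{3r/4}(x_i)$ and $|\varphi(y)|<r/4$.

Take Lipschitz functions $\chi_i\geq0$, supported in $B_{r/2}(x_i)$, such that $\sum_i\chi_i\leq1$, with equality on $\bigcup_iB_{r/4}(x_i)$. Set $X=\sum_i\chi_ie^i$. We reach $x+sX(x)$ from $x$ by the successive steps $s\chi_i(x)e^i$. All intermediate points satisfy $|\varphi|<r/4$, and they belong to $B_{3r/4}(x_i)$ for every $i$ with $\chi_i(x)\neq0$. The result follows by adding the inequalities \eqref{push} for these steps.
\end{proof}

\begin{lem}\label{layer}
There is a constant $C$, depending on $r$, $L$ and $R$ only, such that for any $\eps>0$ and any $v\in H^1(\Omega)$
$$\int_{U^\eps}v^2\leq C\left(\eps\int_{\partial\Omega}v^2\,d\sigma+\eps^2\int_\Omega|\nabla v|^2\right).$$
\end{lem}

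\begin{proof}
Let $\eps\leq\kappa r/8$. Any point of $U^\eps$ lies in some $B_{r/4}(x_i)$. By \eqref{push}, it is joined to $\partial\Omega$ by a segment in $\Omega$ of direction $e^i$ and length at most $\eps/\kappa$. We apply the fundamental theorem of calculus and the Cauchy-Schwarz inequality on these segments, and integrate. For $\eps>\kappa r/8$ we use the Friedrichs inequality $\int_\Omega v^2\leq C(R)(\int_{\partial\Omega}v^2\,d\sigma+\int_\Omega|\nabla v|^2)$, which is obtained by integrating $\dv(v^2x)$.
\end{proof}

\subsection{Conductivity tensors and frequency of boundary data}

A \emph{conductivity tensor} with constant $\lambda\in(0,1]$ is a measurable field $A$ of symmetric matrices on $\Omega$ such that $\lambda I_N\leq A\leq\lambda^{-1}I_N$. We write
$$\langle\xi,\zeta\rangle_A=\langle A\xi,\zeta\rangle,\quad|\xi|_A^2=\langle\xi,\xi\rangle_A,\quad\En_A(v,w)=\int_\Omega\langle\nabla v,\nabla w\rangle_A,\quad\En_A(v)=\En_A(v,v).$$
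When the tensor is $A_0$, the index $A_0$ is shortened to $0$.

Let $\Omega$ be Lipschitz and let $f\in H^{1/2}(\partial\Omega)$ be nonconstant. Following \cite{DCR}, we let $|f|^2_{H^{1/2}(\partial\Omega)}$ be the Dirichlet integral of the harmonic extension of $f$, and we call $\Phi=|f|^2_{H^{1/2}(\partial\Omega)}/\|f\|^2_{L^2(\partial\Omega)}$ the \emph{frequency} of $f$. If $u\in H^1(\Omega)$ is the weak solution to \eqref{dir}, we set $D(d)=\int_{\Omega^d}|\nabla u|^2_A$. The Dirichlet principle gives
\begin{equation}\label{freq}
\lambda\Phi\leq\frac{D(0)}{\|f\|^2_{L^2(\partial\Omega)}}\leq\lambda^{-1}\Phi.
\end{equation}

\subsection{Projections and supersolutions}

Here $\Omega$ is any bounded domain, and $H^1_0(\Omega)$ carries the inner product $\En_A$. For a measurable set $E\subset\Omega$, let
$$Z(E)=\{v\in H^1_0(\Omega):\ v=0\text{ on }E\}.$$
We denote by $\Ha_A(E)$ the orthogonal complement of this closed subspace, and by $P^A_E$ the orthogonal projection onto $\Ha_A(E)$. Then $P^A_Ew=w$ on $E$, and
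\begin{equation}\label{minimal}
\En_A(P^A_Ew)=\min\{\En_A(y):\ y\in H^1_0(\Omega),\ y=w\text{ on }E\}.
\end{equation}

\begin{defin}
For measurable sets $E,F\subset\Omega$, we set
$$\rho_A(E,F)=\sup\{\En_A(v,w):\ v\in\Ha_A(E),\ w\in\Ha_A(F),\ \En_A(v)\leq1,\ \En_A(w)\leq1\}.$$
\end{defin}

This number belongs to $[0,1]$ and is symmetric in $E$ and $F$. It is the best constant in the inequality
\begin{equation}\label{rho}
\En_A(P^A_Ew)\leq\rho_A(E,F)^2\,\En_A(w)\quad\text{for any }w\in\Ha_A(F).
\end{equation}

A function $g\in H^1(\Omega)$ is an \emph{$A$-supersolution} if $\En_A(g,v)\geq0$ for any nonnegative $v\in H^1_0(\Omega)$. Supersolutions form a closed convex cone. Those in $H^1_0(\Omega)$ are nonnegative, as one sees by testing with the negative part. We recall two classical facts.

\begin{lem}\label{super}
The minimum of two $A$-supersolutions is an $A$-supersolution. If $g\in H^1_0(\Omega)$ is an $A$-supersolution, then so is $P^A_Eg$.
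\end{lem}

\begin{proof}
Given $\psi\in H^1(\Omega)$, let $\tilde\psi$ minimise $\En_A$ among all $y\in\psi+H^1_0(\Omega)$ with $y\geq\psi$ on $E$. Nonnegative variations are allowed, so $\tilde\psi$ is a supersolution.

Let $g$ be a supersolution with $g\geq\psi$ in $\Omega$. Then $v=(\tilde\psi-g)^+$ belongs to $H^1_0(\Omega)$, and $\tilde\psi-v$ is a competitor. Hence $\En_A(\tilde\psi,v)\leq0\leq\En_A(g,v)$. It follows that $\En_A(v)=\En_A(\tilde\psi-g,v)\leq0$, that is, $\tilde\psi\leq g$.

If $E=\Omega$ and $\psi$ is the minimum of two supersolutions, we obtain $\tilde\psi=\psi$. If $\psi=g\in H^1_0(\Omega)$, we obtain $\tilde\psi=g$ on $E$, and so $\tilde\psi=P^A_Eg$ by \eqref{minimal}.
\end{proof}

\section{The angle between two spaces of solutions}\label{angle}

In this section $\Omega$ is a bounded domain, $E$ and $F$ are measurable subsets of $\Omega$, and $A_0$ is a conductivity tensor. No regularity is assumed on any of them. We first turn a bound on $\rho_0(E,F)$ into a pair of supersolutions.

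\begin{lem}\label{pair}
Let $\rho_0(E,F)<\theta<1$. There are $A_0$-supersolutions $g,h\in H^1_0(\Omega)$, bounded below by a positive constant on each compact subset of $\Omega$, such that
$$\theta\leq h/g\leq\theta^{-1}\text{ in }\Omega,\qquad h/g=\theta^{-1}\text{ on }E,\qquad h/g=\theta\text{ on }F.$$
\end{lem}

\begin{proof}
Let $g_0=h_0\in H^1_0(\Omega)$ solve $-\dv(A_0\nabla g_0)=1$. By the weak Harnack inequality, \cite[Theorem~8.18]{GT}, $g_0$ is bounded below by a positive constant on each compact set. Define
$$h_{n+1}=\theta^{-1}P^0_Eg_n,\qquad g_{n+1}=\theta^{-1}P^0_Fh_n,\qquad n\geq0.$$
By Lemma~\ref{super}, all these functions are nonnegative supersolutions. For $n\geq1$ we have $h_n\in\Ha_0(E)$ and $g_n\in\Ha_0(F)$, so \eqref{rho} gives
$$\En_0(h_{n+1})+\En_0(g_{n+1})\leq\theta^{-2}\rho_0(E,F)^2\big(\En_0(h_n)+\En_0(g_n)\big).$$
Therefore the series $\hat h=\sum_{n\geq0}h_n$ and $\hat g=\sum_{n\geq0}g_n$ converge in $H^1_0(\Omega)$. Their sums are supersolutions and are at least $g_0$.

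Since $\hat h=g_0+\theta^{-1}P^0_E\hat g$, we have $\hat h\geq\theta^{-1}\hat g$ on $E$. In the same way, $\hat g\geq\theta^{-1}\hat h$ on $F$. We set
$$h=\min\{\hat h,\theta^{-1}\hat g\},\qquad g=\min\{\hat g,\theta^{-1}\hat h\}.$$
These are supersolutions, they are at least $g_0$, and $h/g$ is the truncation of $\hat h/\hat g$ to the interval $[\theta,\theta^{-1}]$.
\end{proof}

The next result is a Hardy inequality. Its weight comes from the supersolution construction of \cite{DFP}. The two remainder terms will allow us to reach the exponent $1/K$ itself.

\begin{prop}\label{hardy}
Let $\rho_0(E,F)<\theta<1$ and $\ell=\log(1/\theta)$. There is $\tau\in H^1_{\mathrm{loc}}(\Omega)$, with $0\leq\tau\leq\ell$ in $\Omega$, $\tau=\ell$ on $E$ and $\tau=0$ on $F$, with the following properties. Multiplication by $e^{\beta\tau}$ is bounded on $H^1_0(\Omega)$ for any $\beta\in\R$, and for any $v\in H^1_0(\Omega)$
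\begin{equation}\label{H}
\int_\Omega v^2|\nabla\tau|_0^2+\frac12\En_0(e^{\tau-\ell}v)+\frac12\En_0(e^{-\tau}v)\leq\En_0(v).
\end{equation}
\end{prop}

\begin{proof}
With $g$ and $h$ as in Lemma~\ref{pair}, let $\tau=\frac12(\ell+\log h-\log g)$. For any bounded $y\in H^1(\Omega)$ with compact support, expanding the square gives Picone's identity
\begin{equation}\label{picone}
\En_0(y)=\int_\Omega|\nabla y-y\nabla\log h|_0^2+Q_h(y),\qquad Q_h(y)=\En_0(h,y^2/h).
\end{equation}
Since $h$ is a supersolution, $Q_h(y_1)\leq Q_h(y_2)$ whenever $|y_1|\leq|y_2|$. The same facts hold for $g$.

Let $v\in C^\infty_0(\Omega)$ and $Y=\nabla v-\frac v2(\nabla\log h+\nabla\log g)$. Then
$$\nabla v-v\nabla\log h=Y-v\nabla\tau,\qquad\nabla v-v\nabla\log g=Y+v\nabla\tau.$$
Averaging \eqref{picone} for $h$ and for $g$, we find
\begin{equation}\label{average}
\En_0(v)=\int_\Omega v^2|\nabla\tau|_0^2+\int_\Omega|Y|_0^2+\frac12Q_h(v)+\frac12Q_g(v).
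\end{equation}
The functions $y_1=e^{\tau-\ell}v$ and $y_2=e^{-\tau}v$ satisfy
$$\nabla y_1-y_1\nabla\log h=e^{\tau-\ell}Y,\qquad\nabla y_2-y_2\nabla\log g=e^{-\tau}Y.$$
Both exponential factors are at most $1$. Hence \eqref{picone} yields
$$\En_0(y_1)\leq\int_\Omega|Y|_0^2+Q_h(v),\qquad\En_0(y_2)\leq\int_\Omega|Y|_0^2+Q_g(v).$$
Together with \eqref{average}, this proves \eqref{H} for $v\in C^\infty_0(\Omega)$.

In particular, by density, $v\mapsto v\nabla\tau$ is bounded from $H^1_0(\Omega)$ to $L^2(\Omega,\R^N)$. As $\tau$ is bounded, multiplication by $e^{\beta\tau}$ is then bounded on $H^1_0(\Omega)$, and \eqref{H} extends to the whole space.
\end{proof}

We can now compare the angles corresponding to two different tensors.

\begin{teo}\label{comparison}
Let $\Omega\subset\R^N$ be a bounded domain, and let $A$ and $A_0$ be conductivity tensors satisfying \eqref{K}. Then, for any measurable $E,F\subset\Omega$,
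$$\rho_A(E,F)\leq\sqrt{2K^2-1}\;\rho_0(E,F)^{1/K}.$$
\end{teo}

\begin{proof}
We may assume that $\rho_0(E,F)<1$. Take $\theta$, $\ell$ and $\tau$ as in Proposition~\ref{hardy}. Let $w\in\Ha_A(F)$, and set $m=e^{\tau/K}$ and $v=mw$. Since $(m^2-1)w\in Z(F)$, we have
$$\En_A(w)=\En_A(w,m^2w)=\En_A(v)-\frac1{K^2}\int_\Omega v^2|\nabla\tau|_A^2.$$
We apply \eqref{K}, then \eqref{H}, and then \eqref{K} again, to obtain
$$\En_A(w)\geq\frac1K\left(\En_0(v)-\int_\Omega v^2|\nabla\tau|_0^2\right)\geq\frac1{2K^2}\Big(\En_A(e^{\tau-\ell}v)+\En_A(e^{-\tau}v)\Big).$$
Now $e^{\tau-\ell}v=\theta^{-1/K}w$ on $E$, while $e^{-\tau}v=w$ on $F$. By \eqref{minimal} and the equality $P^A_Fw=w$,
$$2K^2\En_A(w)\geq\theta^{-2/K}\En_A(P^A_Ew)+\En_A(w).$$
Thus $\rho_A(E,F)^2\leq(2K^2-1)\theta^{2/K}$, and we let $\theta$ decrease to $\rho_0(E,F)$.
\end{proof}

\section{The decay estimates}\label{decay}

In this section the \emph{a priori data} are positive numbers $R$, $r$, $L$, $C_0$, $\lambda_0\leq1$ and $K\geq1$. The letters $C$ and $c$, with or without further indices, denote positive constants that depend on them only.

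We assume that $\Omega\subset B_R(0)$ is a Lipschitz domain with constants $r$ and $L$. We let $A_0$ be a conductivity tensor with constant $\lambda_0$, Lipschitz continuous on $\overline\Omega$ with Lipschitz constant $C_0$. We let $A$ be any measurable symmetric tensor satisfying \eqref{K}. Finally, $f\in H^{1/2}(\partial\Omega)$ is nonconstant, $\Phi$ is its frequency, and $u$ solves \eqref{dir}.

\begin{teo}\label{main1}
There is $c>0$, depending on the a priori data only, such that
$$D(d)\leq(1+cd\Phi)^{-1/K}D(0)\quad\text{for any }d>0.$$
\end{teo}

We say that $\Omega$ satisfies the \emph{exterior ball condition} if for any $y\in\partial\Omega$ there is $z\in\R^N$ with $|y-z|=r$ and $B_r(z)\cap\Omega=\emptyset$. Convex domains have this property. So do $C^{1,1}$ domains, after reducing $r$ in terms of their $C^{1,1}$ constants.

\begin{teo}\label{main2}
Assume also that $\Omega$ satisfies the exterior ball condition. Then there is $c>0$, depending on the a priori data only, such that
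$$D(d)\leq(1+cd\Phi)^{-2K/(K^2+1)}D(0)\quad\text{for any }d>0.$$
\end{teo}

\begin{cor}\label{steklov}
Let $\mu>0$, and let $f$ be orthogonal in $L^2(\partial\Omega)$ to all Steklov eigenfunctions of $A$ with eigenvalue less than $\mu$. Then both theorems hold with $\mu$ in place of $\Phi$. If $\Omega$ is the unit disc and $f$ is orthogonal to the trigonometric polynomials of degree at most $n$, then
$$D(d)\leq(1+cdn)^{-2K/(K^2+1)}D(0).$$
\end{cor}

\begin{proof}
In the first case, the expansion of $f$ in Steklov eigenfunctions gives $D(0)\geq\mu\|f\|^2_{L^2(\partial\Omega)}$, so $\Phi\geq c\mu$ by \eqref{freq}. In the second case, the Fourier expansion gives $\Phi\geq n+1$.
\end{proof}

\begin{oss}
The full statement of \cite[Theorem~4.1]{DCR} is $D(d)\leq e^{Cd}h(cd\Phi)D(0)$ for small $d$, where $h(s)=e^{-s}$ for $s\leq1$ and $h(s)=(es)^{-1}$ for $s>1$. Since $(1+es)^{-1}\leq h(s)$, it follows from Theorem~\ref{main1} with $K=1$. The Lipschitz Riemannian metrics allowed in \cite{DCR} are covered as well. Indeed, the metric can be absorbed into the tensor without changing the energy, and the Riemannian distance from $\partial\Omega$ is comparable to $\varphi$.
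\end{oss}

We first reduce both theorems to an estimate of the angle between a boundary layer and the interior.

\begin{lem}\label{reduction}
Let $\alpha\in[1/K,1]$, and assume that
\begin{equation}\label{angledecay}
\rho_A(U^\eps,\Omega^d)^2\leq C(\eps/d)^\alpha\quad\text{whenever }0<\eps\leq d.
\end{equation}
Then $D(d)\leq(1+cd\Phi)^{-\alpha}D(0)$ for any $d>0$.
\end{lem}

\begin{proof}
Set $s=d\Phi$ and $Q=D(d)/D(0)$. For $\eps>0$ let $\chi_\eps=\min\{\varphi/\eps,1\}$, so that $\chi_\eps u\in H^1_0(\Omega)$. By Lemma~\ref{layer} and \eqref{freq},
\begin{equation}\label{ulayer}
\int_\Omega u^2|\nabla\chi_\eps|_A^2\leq\frac C{\eps^2}\int_{U^\eps}u^2\leq C\left(1+\frac1{\eps\Phi}\right)D(0).
\end{equation}

\emph{First step.} Let $s\geq1$, $\eps=1/\Phi\leq d$ and $z=\chi_\eps u$. By \eqref{ulayer}, $\En_A(z)\leq CD(0)$. If $v\in Z(U^\eps)$, then $\nabla v=0$ on $U^\eps$, while $\nabla z=\nabla u$ on the rest of $\Omega$. Hence $\En_A(z,v)=\En_A(u,v)=0$, that is, $z\in\Ha_A(U^\eps)$. Since $P^A_{\Omega^d}z=z=u$ on $\Omega^d$, \eqref{rho} gives
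$$D(d)\leq\En_A(P^A_{\Omega^d}z)\leq\rho_A(U^\eps,\Omega^d)^2\En_A(z).$$
Thus $Q\leq C_1s^{-\alpha}$ for $s\geq1$, where we may take $C_1\geq1$.

\emph{Second step.} For any $s>0$, we test the equation with $\chi_du$ and find
$$D(d)\leq\int_\Omega\chi_d|\nabla u|_A^2=-\int_{U^d}u\langle\nabla u,\nabla\chi_d\rangle_A.$$
The energy of $u$ in $U^d$ is at most $D(0)-D(d)$. By the Cauchy-Schwarz inequality and \eqref{ulayer}, we get $Q^2\leq C_2(1+1/s)(1-Q)$, with $C_2\geq1$. Considering separately the cases $Q\geq1/2$ and $Q<1/2$, we deduce that
$$1-Q\geq\frac s{4C_2(1+s)}.$$

\emph{Third step.} Let $S=2C_1^{1/\alpha}$ and $c=(4C_2(1+S))^{-1}\leq1/S$. If $s\geq S$, the first step gives $Q\leq(2s/S)^{-\alpha}\leq(1+cs)^{-\alpha}$. If $s\leq S$, the second step gives $Q\leq1-cs\leq(1+cs)^{-\alpha}$.
\end{proof}

If $\Omega^d$ is empty, the left hand side of \eqref{angledecay} vanishes. From now on we may therefore assume that $d\leq R$. For the Lipschitz tensor $A_0$, we prove \eqref{angledecay} by a deformation argument in the spirit of \cite{Sav}.

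\begin{prop}\label{reference}
We have $\rho_0(U^\eps,\Omega^d)^2\leq C\eps/d$ whenever $0<\eps\leq d$.
\end{prop}

\begin{proof}
Since $\rho_0\leq1$, we may assume that $\eps/d$ is small in terms of the a priori data. In particular, $\eps\leq d/2$ and $\eps\leq\kappa r/8$. With $X$ as in Lemma~\ref{field}, define on $\R^N$
$$\eta=\min\{1,(2-2\varphi/d)^+\},\qquad\Psi(x)=x+\frac\eps\kappa\eta(x)X(x).$$
The Lipschitz constant of $\Psi(x)-x$ is at most $C\eps/d\leq1/2$, so $\Psi$ is a bi-Lipschitz map of $\R^N$ onto itself. It is the identity on $\Omega^d$. By Lemma~\ref{field}, it maps $U^\eps$ into the complement of $\overline\Omega$.

Let $w\in\Ha_0(\Omega^d)$, extended by zero, and let $\tilde w$ be the restriction of $w\circ\Psi$ to $\Omega$. Then $\tilde w=0$ on $U^\eps$, so that $\tilde w\in H^1_0(\Omega)$, and $\tilde w-w\in Z(\Omega^d)$. We have $|D\Psi-I_N|\leq C\eps/d$. We also have $|A_0(x)-A_0(\Psi(x))|\leq C\eps$ whenever both points lie in $\Omega$. A change of variables therefore gives
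$$\En_0(\tilde w)\leq(1+C\eps/d)\En_0(w).$$
Now $w-\tilde w$ equals $w$ on $U^\eps$ and is orthogonal to $w$. By \eqref{minimal},
\[
\En_0(P^0_{U^\eps}w)\leq\En_0(w-\tilde w)=\En_0(\tilde w)-\En_0(w)\leq C\frac\eps d\En_0(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Theorem~\ref{comparison} and Proposition~\ref{reference} give \eqref{angledecay} with $\alpha=1/K$. We conclude by Lemma~\ref{reduction}.
\end{proof}

For the second theorem we need a supersolution comparable to the distance from the boundary.

\begin{lem}\label{barrier}
Let $\Omega$ satisfy the exterior ball condition. There is $b>0$, depending on the a priori data only, such that, with $\psi(t)=(1-e^{-bt})/b$, the function $\psi(\varphi)$ is an $A_0$-supersolution.
\end{lem}

\begin{proof}
For any $z$ with $B_r(z)\cap\Omega=\emptyset$, let $\varphi_z(x)=|x-z|-r$. In $\Omega$ we have $|\nabla\varphi_z|=1$ and $|D^2\varphi_z|\leq C$. Hence, for $b$ large,
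$$\dv(A_0\nabla\psi(\varphi_z))=e^{-b\varphi_z}\big(\dv(A_0\nabla\varphi_z)-b|\nabla\varphi_z|_0^2\big)\leq0.$$
By the exterior ball condition, $\varphi=\inf_n\varphi_{z_n}$ in $\Omega$, where $\{z_n\}$ is dense in the set of these centres. The functions $\min_{n\leq j}\psi(\varphi_{z_n})$ are supersolutions by Lemma~\ref{super}. They are uniformly Lipschitz, so they converge to $\psi(\varphi)$ weakly in $H^1(\Omega)$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\alpha=2K/(K^2+1)\in[1/K,1]$. By Lemma~\ref{reduction}, it is enough to prove \eqref{angledecay}. Fix $0<\eps\leq d\leq R$ and $w\in\Ha_A(\Omega^d)$. Set
$$T=\eps+\min\{\psi(\varphi),\psi(d)\},\qquad T_0=\eps+\psi(d)\geq cd.$$
Then $T$ is a Lipschitz $A_0$-supersolution, with $T\geq\eps$ in $\Omega$, $T\leq2\eps$ on $U^\eps$ and $T=T_0$ on $\Omega^d$. We introduce the vector fields
$$\xi=\nabla w,\qquad\zeta=A_0^{-1}A\nabla w,\qquad q=w\frac{\nabla T}T,\qquad Y=\zeta+\xi-(1+\alpha)q.$$

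\emph{First step: two integral relations.} Since $(T^{-\alpha}-T_0^{-\alpha})w\in Z(\Omega^d)$, we have
\begin{equation}\label{rel1}
\int_\Omega T^{-\alpha}\langle\zeta,\xi-\alpha q\rangle_0=\En_A(w,T^{-\alpha}w)=T_0^{-\alpha}\En_A(w).
\end{equation}
Next, for $p>0$, we test the inequality satisfied by $T$ with $w^2T^{-p-1}$. As $T$ is Lipschitz, this is justified by approximating $w$ with functions in $C^\infty_0(\Omega)$. We obtain
\begin{equation}\label{rel2}
\int_\Omega T^{-p}\big(2\langle\xi,q\rangle_0-(1+p)|q|_0^2\big)\geq0.
\end{equation}

\emph{Second step: completing the square.} The matrix $A_0^{-1}A$ is self-adjoint with respect to $\langle\cdot,\cdot\rangle_0$, and its eigenvalues lie in $[1/K,K]$. For $t$ in this interval, $(1+t)^2\leq(2+K+1/K)t$. Since $K+1/K=2/\alpha$, it follows that
$$|\xi|_0^2\leq|\zeta+\xi|_0^2\leq\frac{2(1+\alpha)}\alpha\langle\zeta,\xi\rangle_0.$$
Expanding $|Y|_0^2$ and using the second of these inequalities, we find
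$$|Y|_0^2\leq\frac{2(1+\alpha)}\alpha\langle\zeta,\xi-\alpha q\rangle_0-(1+\alpha)\big(2\langle\xi,q\rangle_0-(1+\alpha)|q|_0^2\big).$$
We multiply by $T^{-\alpha}$ and integrate. By \eqref{rel1}, and by \eqref{rel2} with $p=\alpha$,
\begin{equation}\label{Y}
\int_\Omega T^{-\alpha}|Y|_0^2\leq\frac4\alpha T_0^{-\alpha}\En_A(w).
\end{equation}

\emph{Third step: recovering the gradient.} For a vector field $W$, let
$$[W]^2=\int_\Omega(\eps/T)^7|W|_0^2.$$
Inequality \eqref{rel2} with $p=7$ gives $8[q]^2\leq2[\xi][q]$, that is, $[q]\leq[\xi]/4$. Therefore
$$[\xi]\leq[\zeta+\xi]\leq[Y]+2[q]\leq[Y]+\tfrac12[\xi].$$
Since $(\eps/T)^7\leq(\eps/T)^\alpha$, we infer from \eqref{Y} that
$$[\xi]^2\leq4[Y]^2\leq C(\eps/d)^\alpha\En_A(w).$$

Finally, let $m=\min\{1,2\eps/T\}$ and $y=m^4w\in H^1_0(\Omega)$. Then $y=w$ on $U^\eps$. Moreover, $|\nabla y|_0\leq m^4(|\xi|_0+4|q|_0)$ and $m^8\leq2^7(\eps/T)^7$. By \eqref{minimal},
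$$\En_A(P^A_{U^\eps}w)\leq K\En_0(y)\leq2^7K([\xi]+4[q])^2\leq C(\eps/d)^\alpha\En_A(w),$$
which is \eqref{angledecay}.
\end{proof}

\section{Optimality of the exponents}\label{examples}

Let $\Omega$ be a bounded Lipschitz domain and let $A$ be a conductivity tensor. We call $\alpha>0$ \emph{admissible} for $(\Omega,A)$ if for any $d>0$ there is $C$ such that $D(d)\leq C\Phi^{-\alpha}D(0)$ for all nonconstant $f$. The constant may depend in any way on $\Omega$, $A$ and $d$. By \eqref{freq}, an equivalent condition is
\begin{equation}\label{adm}
D(d)\leq C\|f\|_{L^2(\partial\Omega)}^{2\alpha}D(0)^{1-\alpha}.
\end{equation}
Since $D(d)\leq D(0)$, any positive number below an admissible exponent is admissible. We call $A$ \emph{$K$-elliptic} if $K^{-1}I_N\leq A\leq KI_N$.

\begin{teo}\label{opt}
There is an absolute constant $c_0>0$ such that the following holds for any $N\geq2$ and any $K>1$.
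\begin{enumerate}
\item[(i)] If $\alpha>1/K$, there are a bounded Lipschitz domain $\Omega\subset\R^N$ and a $K$-elliptic tensor $A$ for which $\alpha$ is not admissible.
\item[(ii)] If $\alpha>\min\{2/K,\,1-c_0(K-1)^2/(K^2+1)\}$, the same is true with $\Omega$ of class $C^\infty$, and with $\Omega$ a disc when $N=2$.
\end{enumerate}
\end{teo}

\begin{oss}
For regular $\Omega$ and $A$, \cite[Corollary~4.3]{DCR} gives a faster decay when a second, lower, frequency of $f$ is also large. No such gain is possible here. Indeed, let $0<\alpha<1$. Assume that $D(d)\leq C\Phi^{-\alpha}D(0)$ holds for those data whose Steklov expansion involves only the eigenvalues in a single interval $[2^j,2^{j+1})$, $j\in\mathbb Z$. For such data the two frequencies of \cite{DCR} are both comparable to $2^j$.

A general $f$ is a constant plus an orthogonal sum of such pieces. The $j$-th piece has energy at most $\min\{D(0),2^{j+1}\|f\|^2_{L^2(\partial\Omega)}\}$. Hence
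$$D(d)^{1/2}\leq CD(0)^{1/2}\sum_{j\in\mathbb Z}2^{-j\alpha/2}\min\{1,2^j/\Phi\}^{1/2}\leq C\Phi^{-\alpha/2}D(0)^{1/2},$$
so $\alpha$ is admissible.
\end{oss}

Both of our planar examples come from a change of variables. Let $\Psi$ be a diffeomorphism between planar domains with \emph{dilatation} at most $K$, that is, $|D\Psi|^2\leq K\det D\Psi$ in the operator norm. Then
$$A_\Psi=(\det D\Psi)\,(D\Psi^TD\Psi)^{-1}$$
is $K$-elliptic. The $A_\Psi$-energy of $V\circ\Psi$ on a set equals the Dirichlet integral of $V$ on the image of that set. In particular, $V\circ\Psi$ solves the equation for $A_\Psi$ if and only if $V$ is harmonic. We identify $\R^2$ with $\mathbb C$ and denote the upper half-plane by $\mathbb H$.

The first example places the radial stretching of \cite{Mey} at a corner.

\begin{lem}\label{corner}
Let $K\geq1$ and $\pi\leq\Theta<2\pi$. There are a bounded Lipschitz domain $\Omega\subset\R^2$, which is a disc if $\Theta=\pi$, and a $K$-elliptic tensor such that any admissible exponent satisfies $\alpha\leq2\pi/(K\Theta)$.
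\end{lem}

\begin{proof}
Let $\Sigma=\{te^{i\theta}:\ t>0,\ 0<\theta<\Theta\}$ and fix $z_0\notin\overline\Sigma$. Let $M(z)=1/(z-z_0)$ and $\Omega=M(\Sigma)$. This bounded domain is enclosed by two circular arcs, one of which may be a segment, meeting at interior angle $\Theta$. With $\beta=\pi/(K\Theta)$, define $\Psi:\Omega\to\mathbb H$ by
$$\Psi(M(te^{i\theta}))=t^\beta e^{i\pi\theta/\Theta}.$$
In logarithmic coordinates this map stretches the two axes by $\beta$ and $K\beta$. Its dilatation is therefore $K$, and we take $A=A_\Psi$.

Let $V$ be the Poisson extension to $\mathbb H$ of a nonnegative, nonzero $\phi\in C^\infty_0(1,2)$. For $0<a<1$, consider the solution $u_a=V(\Psi/a)$. Its energy $D(0)=\int_{\mathbb H}|\nabla V|^2$ does not depend on $a$. Its trace $f_a$ is bounded by $\max\phi$ and is supported in $M([a^{1/\beta},(2a)^{1/\beta}])$. Hence $\|f_a\|^2_{L^2(\partial\Omega)}\leq Ca^{1/\beta}$.

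On the other hand, as $a\to0$,
$$\frac1aV(z/a)=\frac1\pi\int_\R\frac{\mathrm{Im}\,z}{|z-ay|^2}\phi(y)\,dy\longrightarrow\frac{\mathrm{Im}\,z}{\pi|z|^2}\int_\R\phi$$
in $C^1_{\mathrm{loc}}(\mathbb H)$. Thus, for fixed $d$ with $\Omega^d\neq\emptyset$, we have $D(d)\geq ca^2$ for small $a$. Now \eqref{adm} gives $a^2\leq Ca^{\alpha/\beta}$, which forces $\alpha\leq2\beta$.
\end{proof}

The second example is a quantitative form of the construction of singular elliptic measures in \cite{CFK}. We apply an extension of Beurling-Ahlfors type, \cite{BA}, to a measure of the kind introduced in \cite{Kah}.

\begin{lem}\label{kahane}
There are absolute constants $a_0\in(0,1/2]$ and $C_*>0$ with the following property. For $0<a\leq a_0$, there is a $(1+C_*a)$-elliptic tensor on the unit disc such that any admissible exponent satisfies $\alpha\leq1-\log_4(1+a^2)$.
\end{lem}

\begin{proof}
\emph{First step: the measure.} Let $\varsigma$ be the $1$-periodic function equal to $1$ on $[1/4,3/4)$ and to $-1$ on the rest of $[0,1)$. Set
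$$p_0=1,\qquad p_{j+1}(x)=p_j(x)\big(1+a\varsigma(4^jx)\big).$$
We call the intervals $[k4^{-j},(k+1)4^{-j})$, $k\in\mathbb Z$, intervals of generation $j$. On each of them $p_j$ is constant, $p_{j+1}$ has mean $p_j$, and $p_{j+1}^2$ has mean $(1+a^2)p_j^2$. The first and last quarters of every interval receive the same factor. Hence, by induction, the ratio of the values of $p_j$ on adjacent intervals of generation $j$ is at most $(1+a)/(1-a)$.

The measures $p_j\,dx$ converge weakly to a periodic measure $\omega$ with full support and no atoms. It satisfies $\omega(I)=\int_Ip_j$ for any interval $I$ of generation $j$. Let $G$ be the primitive of $\omega$ with $G(0)=0$. It is an increasing homeomorphism of $\R$, and $G(x+1)=G(x)+1$.

For $t\leq1$ let $j=j(t)$ be defined by $4^{-j-1}<t\leq4^{-j}$, and for $t>1$ let $j(t)=0$. We claim that, for $\psi\in C^\infty_0(-1,1)$ and $\psi_t(x)=t^{-1}\psi(x/t)$,
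\begin{equation}\label{conv}
\left|\psi_t*\omega(x)-p_j(x)\int_\R\psi\right|\leq C_\psi\,a\,p_j(x),\qquad j=j(t).
\end{equation}
Indeed, $|p_j-p_j(x)|\leq Cap_j(x)$ on $(x-t,x+t)$, so \eqref{conv} holds with $p_j\,dx$ in place of $\omega$. For $m\geq j$, consider the intervals of generation $m$ that meet $(x-t,x+t)$. Their total length is at most $10t$. On each of them, $p_{m+1}-p_m$ has mean zero and is bounded by $Ca(1+a)^{m-j}p_j(x)$, while $\psi_t$ oscillates by at most $C_\psi4^{-m}t^{-2}$. Hence
$$|\psi_t*(p_{m+1}-p_m)(x)|\leq C_\psi\,a\left(\frac{1+a}4\right)^{m-j}p_j(x),$$
and \eqref{conv} follows by summing over $m\geq j$.

\emph{Second step: the tensor.} Fix an even, nonnegative $\phi\in C^\infty_0(-1,1)$ with integral $1$. On $\mathbb H$ define
$$\Psi(x,t)=\big(\phi_t*G(x),\ t\,\phi_t*\omega(x)\big).$$
Differentiating and using \eqref{conv}, we find
$$D\Psi=\begin{pmatrix}\phi_t*\omega&(-y\phi)_t*\omega\\(\phi')_t*\omega&(-y\phi')_t*\omega\end{pmatrix}=p_{j(t)}(x)\big(I_2+O(a)\big).$$
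For small $a$, the dilatation is at most $1+C_*a$, and the symmetric part of $D\Psi$ is positive definite. Since $\mathbb H$ is convex, $\Psi$ is injective.

The first component of $\Psi$ differs from $x$ by at most $1$. The second is comparable to $tp_{j(t)}(x)$, so it tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$, uniformly in $x$. Thus $\Psi$ is proper, and it is a diffeomorphism of $\mathbb H$ onto itself. It commutes with integer translations and extends continuously to $t=0$, where it equals $G$.

Through the map $(x,t)\mapsto e^{2\pi i(x+it)}$, it induces a homeomorphism $\tilde\Psi$ of the closed unit disc. This fixes $0$ and is a diffeomorphism of the open punctured disc, with the same bound on the dilatation. We take $A=A_{\tilde\Psi}$.

\emph{Third step: the boundary data.} We regard functions on the unit circle as $1$-periodic functions of $x$. If $f$ is smooth, the solution $u$ is continuous on the closed disc, \cite[Theorem~8.30]{GT}. Then $V=u\circ\tilde\Psi^{-1}$ is continuous, and it is harmonic in the punctured disc, hence in the whole disc. The set $\tilde\Psi(B_{1/2}(0))$ is a neighbourhood of $0$. The Poisson formula and the mean value property therefore give
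\begin{equation}\label{centre}
\left(2\int_0^1f\cos(2\pi G)\,d\omega\right)^2=|\partial_1V(0)|^2\leq CD(1/2).
\end{equation}

On $[-1/8,1/8]$ we have $|G|\leq1/8$, so $\cos(2\pi G)\geq1/2$ there. Let $\chi$ be smooth and periodic, with $0\leq\chi\leq1$, supported in $[-1/8,1/8]+\mathbb Z$ and equal to $1$ on $I=[0,1/16)$. For $j\geq2$, set
$$f_j=\chi\,(\phi_{4^{-j}}*\omega),\qquad S_j=\int_0^1p_j^2=(1+a^2)^j.$$
By \eqref{conv}, for $a_0$ small we have $\chi p_j/2\leq f_j\leq2\chi p_j$ and $|f_j'|\leq C4^jp_j$. Hence
$$\|f_j\|^2_{L^2}\leq CS_j,\qquad D(0)\leq C\|f_j\|_{L^2}\|f_j'\|_{L^2}\leq C4^jS_j,$$
whereas
$$\int_0^1f_j\cos(2\pi G)\,d\omega\geq\frac14\int_Ip_j\,d\omega=\frac14\int_Ip_j^2\geq cS_j.$$
If $\alpha\leq1$ is admissible, then \eqref{adm} and \eqref{centre} give $S_j^2\leq C4^{j(1-\alpha)}S_j$ for all $j\geq2$. Therefore $1+a^2\leq4^{1-\alpha}$. In particular $1$ is not admissible, and so neither is any larger exponent.
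\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
We first find $K_0\in(1,K)$, a planar domain $\Omega$ and a $K_0$-elliptic tensor $A$ for which $\alpha$ is not admissible. If $\alpha>1/K$, we use Lemma~\ref{corner} with $K_0$ close to $K$ and $\Theta$ close to $2\pi$. If $\alpha>2/K$, we use it with $K_0$ close to $K$ and $\Theta=\pi$.

In the remaining case of (ii), we use Lemma~\ref{kahane} with $a=c_1(1-1/K)$, where $c_1=\min\{a_0,1/(2C_*)\}$. Then $K_0=1+C_*a<K$, and
$$\log_4(1+a^2)\geq\frac{a^2}2\geq c_0\frac{(K-1)^2}{K^2+1}\quad\text{with }c_0=\frac{c_1^2}2.$$
This proves the theorem for $N=2$.

For $N\geq3$ we rotate the planar example about a distant axis. For $b$ large, let
$$\Omega_N=\{(x_1,y)\in\R\times\R^{N-1}:\ (x_1,|y|-b)\in\Omega\}.$$
This is a bounded Lipschitz domain, and it is smooth if $\Omega$ is a disc. In an orthonormal frame whose first two vectors are $e_1$ and $(0,y/|y|)$, define
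$$A_N(x_1,y)=\left(\frac b{|y|}\right)^{N-2}\begin{pmatrix}A(x_1,|y|-b)&0\\0&I_{N-2}\end{pmatrix}.$$
Since $K_0<K$, this tensor is $K$-elliptic for $b$ large.

The scalar factor in $A_N$ cancels the Jacobian of cylindrical coordinates. Hence, if $u$ is a solution for $A$, then $u(x_1,|y|-b)$ is a solution for $A_N$. The rotation preserves the distance from the boundary, so the two functions $D$ differ by a constant factor. The $L^2$ norms of the two traces are comparable. Thus \eqref{adm} for $(\Omega_N,A_N)$ would imply \eqref{adm} for $(\Omega,A)$, and $\alpha$ is not admissible for $(\Omega_N,A_N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{Ast} K.~Astala, Area distortion of quasiconformal mappings, Acta Math. \textbf{173} (1994) 37--60.

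\bibitem{BLS} I.~Babu\v{s}ka, R.~Lipton and M.~Stuebner, The penetration function and its application to microscale problems, BIT \textbf{48} (2008) 167--187.

\bibitem{BA} A.~Beurling and L.~Ahlfors, The boundary correspondence under quasiconformal mappings, Acta Math. \textbf{96} (1956) 125--142.

\bibitem{CFK} L.~Caffarelli, E.~Fabes and C.~Kenig, Completely singular elliptic-harmonic measures, Indiana Univ. Math. J. \textbf{30} (1981) 917--924.

\bibitem{Dav} E.~B.~Davies, Sharp boundary estimates for elliptic operators, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000) 165--178.

\bibitem{DFP} B.~Devyver, M.~Fraas and Y.~Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, J. Funct. Anal. \textbf{266} (2014) 4422--4489.

\bibitem{DCR} M.~Di Cristo and L.~Rondi, Interior decay of solutions to elliptic equations with respect to frequencies at the boundary, arXiv:1907.05136 (2019).

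\bibitem{GMW} J.~Galkowski, M.~Malagutti and R.~P.~T.~Wang, Scattering for the Dirichlet-to-Neumann map and the Steklov spectrum, arXiv:2610.34588 (2026).

\bibitem{GaT} J.~Galkowski and J.~A.~Toth, Pointwise bounds for Steklov eigenfunctions, J. Geom. Anal. \textbf{29} (2019) 142--193.

\bibitem{GW} J.~Galkowski and R.~P.~T.~Wang, Lower bounds on Steklov eigenfunctions for a class of curvilinear polygons, arXiv:2610.31387 (2026).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, second edition, Springer, 1983.

\bibitem{HL} P.~D.~Hislop and C.~V.~Lutzer, Spectral asymptotics of the Dirichlet-to-Neumann map on multiply connected domains in $\R^d$, Inverse Problems \textbf{17} (2001) 1717--1741.

\bibitem{IS} T.~Iwaniec and C.~Sbordone, Quasiharmonic fields, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001) 519--572.

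\bibitem{JK} D.~Jerison and C.~Kenig, The Dirichlet problem in non-smooth domains, Ann. of Math. \textbf{113} (1981) 367--382.

\bibitem{Kah} J.-P.~Kahane, Trois notes sur les ensembles parfaits lin\'eaires, Enseign. Math. \textbf{15} (1969) 185--192.

\bibitem{Lio} P.-L.~Lions, On the Schwarz alternating method. I, in \emph{First International Symposium on Domain Decomposition Methods for Partial Differential Equations}, SIAM, 1988, 1--42.

\bibitem{Man} N.~Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems \textbf{17} (2001) 1435--1444.

\bibitem{Mey} N.~G.~Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963) 189--206.

\bibitem{Per} M.~A.~Perelmuter, A short note on Meyers' theorem, arXiv:2608.07030 (2026).

\bibitem{PST} I.~Polterovich, D.~A.~Sher and J.~A.~Toth, Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces, J. Reine Angew. Math. \textbf{754} (2019) 17--47.

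\bibitem{PS} I.~Prause and S.~Smirnov, Quasisymmetric distortion spectrum, Bull. Lond. Math. Soc. \textbf{43} (2011) 267--277.

\bibitem{Sav} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. \textbf{152} (1998) 176--201.

\end{thebibliography}

\end{document}
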